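\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{note}{Note}

\newcommand{\newpar}{\subsection{}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\HZ}{H_{\ZZ}}
\newcommand{\HR}{H_{\RR}}
\newcommand{\HC}{H_{\CC}}
\newcommand{\shH}{\mathcal{H}}
\newcommand{\dst}{\Delta^{\ast}}
\newcommand{\Ranexp}{\RR_{\mathrm{an},\mathrm{exp}}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\id}{id}
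\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of the finiteness theorem for self-dual classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bakker, Grimm, Schnell, and Tsimerman proved that the self-dual integral classes
with a given self-intersection number in a polarized variation of Hodge structure
form an $\Ranexp$-definable set. We give a proof without reduction theory or
arithmetic quotients. The arithmetic comes down to the inequality
$\abs{m}\leq m^2$ for integers, and the one estimate that we need for the Hodge
metric follows from classical results by Taylor's formula.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\newpar
This paper gives a short proof of the finiteness theorem for self-dual classes of
Bakker, Grimm, Schnell, and Tsimerman \cite{BGST}, which extends the theorem of
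Cattani, Deligne, and Kaplan about Hodge classes \cite{CDK}. The original proof
moves the problem to an arithmetic quotient of a symmetric space and solves it
there by reduction theory. We stay on the base of the variation, and bound the
coordinates of a self-dual class by solving a system of linear equations.

\newpar
The idea is already visible for a single integral Hodge structure $H$ of weight
$k$, polarized by a bilinear form $Q$ with integer values on the lattice $\HZ$.
The \emph{Weil operator} $C$ multiplies $H^{p,k-p}$ by $i^{2p-k}$. It gives the
inner product $\inner{u}{v}=Q(Cu,v)$ on $\HR$, and the Hodge norm $\norm{v}$.
When $k$ is even, a class $v\in\HZ$ is called \emph{self-dual} if $Cv=v$; in that
case, $\norm{v}^2=Q(v,v)$.

A bound on the Hodge norm loses its force when the Hodge structure degenerates.
But self-duality has a second consequence. Whenever $Cv$ is integral,
$\inner{u}{v}=Q(Cv,u)$ is an \emph{integer} for every $u\in\HZ$, and so
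\begin{equation}\label{eq:key}
  \abs{\inner{u}{v}}\leq\inner{u}{v}^2\leq\norm{u}^2\norm{v}^2
  \qquad\text{for all $u\in\HZ$.}
\end{equation}
For a self-dual class with $Q(v,v)=q$, this says that $v/2q$ lies in the Voronoi
cell of the lattice. We shall see that this cell, unlike the unit ball, remains
bounded under degeneration.

\newpar
Now let $\shH$ be a polarized integral variation of Hodge structure on a
nonsingular complex algebraic variety $X$, and let $\pi\colon E\to X$ be its flat
vector bundle, with Deligne's algebraic structure \cite{Deligne}. The word
``definable'' always refers to the structure $\Ranexp$. Here is the theorem that we
are going to prove.

\begin{theorem}[{\cite[Theorem~1.1]{BGST}}]\label{thm:main}
Suppose that $\shH$ has even weight. For $q\geq1$, let $Z_q\subseteq E$ consist of
the pairs $(x,v)$ in which $v\in E_x$ is a self-dual integral class with
$Q_x(v,v)=q$. Then $Z_q$ is definable, and is a closed real-analytic subspace of
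$E$. Moreover, $\pi\colon Z_q\to X$ is proper and has finite fibers.
\end{theorem}

The problem is to show that, on a fundamental domain near a point at infinity,
only finitely many vectors with $Q(v,v)=q$ ever become self-dual. In a suitable
basis, the Gram matrix of the Hodge metric can be made bounded by rescaling its
rows, without changing its determinant (Proposition~\ref{prop:rows}). By
\eqref{eq:key}, the rescaled matrix sends the coordinate vector of $v$ to a vector
of size $O(q)$. Cramer's rule then bounds $v$ (Lemma~\ref{lem:cramer}).

\newpar
The proof in \cite{BGST} compares Siegel sets for a general linear group, an
orthogonal group, and the stabilizer of a vector. It also uses the finiteness of
the number of orbits of lattice vectors with a given self-intersection number, and
the theorems of Bakker, Klingler, and Tsimerman \cite{BKT} on the definability of
period mappings and of morphisms between arithmetic quotients. None of this is
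needed here. Our input from asymptotic Hodge theory consists of the classical
theorems stated in \S\ref{sec:hodge}, on which \cite{BKT} also rests. In addition,
the argument gives a polynomial bound for the number of connected components of
$Z_q$ (Corollary~\ref{cor:count}).

\newpar
The estimate in Proposition~\ref{prop:rows} is in substance due to Bakker,
Klingler, and Tsimerman \cite[\S4]{BKT}, and so is the idea of reducing it to one
variable. We prove it in full, with Taylor's formula on a cube in place of their
analysis of ``roughly monomial'' functions. The rescaling in that proof comes from
\cite{CKS}, and the normal form from \cite{CK89}; similar coordinates with corners
appear in \cite{KNU}.

Direct approaches to the theorem were known in special cases. Schnell treated a
one-dimensional base in a letter (see \cite[\S7]{BGST} and the sketch in
\cite{Grimm}), and Grimm and Monnee \cite{GM} treated nilpotent orbits, using the
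$\mathrm{SL}_2$-orbit theorem in several variables. The closest relative of
Lemma~\ref{lem:cramer} that we know is a result of Urbanik \cite{Urbanik}, who
bounds the number of rational points with a given denominator in the orbit of a
Hodge vector under a Siegel set, and deduces polynomial bounds for the degrees of
Hodge loci.

\section{Background on definability}

\newpar
The structure $\Ranexp$ is generated by the semialgebraic sets, the real
exponential function, and the restrictions of real-analytic functions to compact
boxes. Finite unions, products, images, and preimages of definable sets under
definable mappings are definable. A subset of an algebraic variety is definable if
it is so in each chart of a finite affine covering. Two examples will matter to us:
a holomorphic mapping from a polydisk to an algebraic variety is definable on every
smaller closed polydisk, and $e^{2\pi iz}$ is definable on the strip
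$0\leq\operatorname{Re}z\leq1$.

\newpar\label{par:omin}
The structure $\Ranexp$ is o-minimal \cite{vdDM}. Consequently, the members of a
definable family of sets have a bounded number of connected components
\cite[Chapter~3]{vdD}. We use this fact only in Corollary~\ref{cor:count}.

\section{Background on degenerating Hodge structures}\label{sec:hodge}

\newpar
From now on, the weight $k$ is arbitrary unless we speak of self-dual classes.
Consider a polarized integral variation of Hodge structure on
$(\dst)^d\times\Delta^{n-d}$ with unipotent monodromy. Let $D\subseteq\check D$ be
the period domain and its compact dual; we give $D$ a Riemannian metric invariant
under $G=\Aut(\HR,Q)$. Write $t_1,\dotsc,t_n$ for the coordinates on $\Delta^n$,
and $t_j=e^{2\pi iz_j}$, $z_j=x_j+iy_j$, for $j\leq d$. The period mapping
\[
  \Phi\colon\HH^d\times\Delta^{n-d}\to D
\]
gets multiplied by $e^{N_j}$ when $z_j$ increases by $1$, where $N_1,\dotsc,N_d$
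are commuting rational nilpotent operators. The first result that we quote is the
nilpotent orbit theorem.

\begin{theorem}[{\cite[Theorem~4.12]{Schmid}}]\label{thm:nilpotent}
One has $\Phi=e^{\sum z_jN_j}\Psi(t)$ for a holomorphic mapping
$\Psi\colon\Delta^n\to\check D$. Suppose that $d=n$, and put $F=\Psi(0)$. Then
$N_jF^p\subseteq F^{p-1}$. When all $y_j$ are large, $e^{\sum z_jN_j}F$ lies in
$D$, and its distance from $\Phi(z)$ is
$O\bigl((y_1\dotsm y_n)^{\beta}\sum e^{-2\pi y_j}\bigr)$ for some constant $\beta$.
\end{theorem}

\newpar
Assume that $d=n$. Let $W^j$ be the weight filtration of $N_1+\dotsb+N_j$,
centered at zero. For $\ell\in\ZZ^n$, put
$W_\ell=W^1_{\ell_1}\cap\dotsb\cap W^n_{\ell_n}$. Given $R>0$, consider the sector
\[
  \Sigma=\bigl\{z\in\HH^n \bigm|
    0\leq x_j\leq1\text{ for all $j$, and }y_1\geq\dotsb\geq y_n\geq R\bigr\}.
\]
We set $s_j=(y_{j+1}/y_j)^{1/2}$, with the convention $y_{n+1}=R$, and abbreviate
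$s^\ell=s_1^{\ell_1}\dotsm s_n^{\ell_n}$. A subscript $z$ refers to the Hodge
structure $\Phi(z)$.

\begin{theorem}[Schmid, Cattani--Kaplan, Cattani--Kaplan--Schmid, Kashiwara]
\label{thm:weights}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item For all $\lambda_1,\dotsc,\lambda_j>0$, the weight filtration of
  $\lambda_1N_1+\dotsb+\lambda_jN_j$ is $W^j$.
\item There is a grading $\HC=\bigoplus_pJ^p$ with $F^p=\bigoplus_{p'\geq p}J^{p'}$
  and $N_jJ^p\subseteq J^{p-1}$.
\item There is a decomposition $\HC=\bigoplus_{\ell\in\ZZ^n}H_\ell$ with
  $W^j_m=\bigoplus_{\ell_j\leq m}H_\ell$ for all $j,m$.
\item If $R$ is large, each $v\in W_\ell$ satisfies $\norm{v}_z=O(s^{-\ell})$ on
  $\Sigma$.
\end{enumerate}
\end{theorem}

Part (a) is \cite[Theorem~3.3]{CK82}. In (b), one grades by the first index in
Deligne's bigrading of the limiting mixed Hodge structure
\cite[Theorem~6.16]{Schmid}; see \cite[\S2.4 and \S2.7]{CDK}. Parts (c) and (d) are
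the Hodge norm estimates, of which we only need the upper bound; see
\cite[Theorems~4.20 and~5.21]{CKS} or \cite{Kashiwara}.

\newpar
Lastly, we need part of the $\mathrm{SL}_2$-orbit theorem in one variable.

\begin{theorem}[{\cite[Theorem~5.13]{Schmid}, \cite[Theorem~3.25]{CKS}}]
\label{thm:sl2}
Let $N\in\operatorname{Lie}G$ be nilpotent, with weight filtration $W$. Suppose
that $F\in\check D$ satisfies $NF^p\subseteq F^{p-1}$, and that $e^{iyN}F\in D$ for
$y\gg0$. Then
\[
  e^{iyN}F=g(y)\,y^{-Y/2}F_\sharp\qquad\text{for $y\gg0$,}
\]
where $F_\sharp\in D$, $Y\in\operatorname{Lie}G$, and $g(y)\in G$ have the
following properties. The operator $Y$ is self-adjoint for the inner product
$\inner{-}{-}_\sharp$ of $F_\sharp$, its eigenvalues are integers, and $W_m$ is the
sum of its eigenspaces with eigenvalue $\leq m$. There is a convergent expansion
$g(y)^{-1}=\sum_{\nu\geq0}g_\nu y^{-\nu}$ with $g_\nu W_m\subseteq W_{m+\nu}$ for
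all $m,\nu$.
\end{theorem}

\section{An estimate for the Hodge metric}\label{sec:estimate}

\newpar\label{par:adapted}
We continue to assume that $d=n$, and put $r=\dim\HC$. Let $W_{<\ell}$ be the sum
of the $W_{\ell'}$ with $\ell'\leq\ell$ componentwise and $\ell'\neq\ell$. For every
$\ell$, lift a basis of $W_\ell/W_{<\ell}$ to $W_\ell$, and say that these vectors
have weight $\ell$. By induction, the vectors of weight $\leq\ell$ span $W_\ell$.
By Theorem~\ref{thm:weights}(c), there are $r$ vectors in all. So they form a
basis, in which $W^j_m$ is spanned by the vectors with $\ell_j\leq m$. We call such
a basis \emph{adapted}.

Since the filtrations are rational, we can fix an adapted basis
$e_1,\dotsc,e_r$ consisting of vectors in $\HZ$. Let $\ell(a)$ be the weight of
$e_a$, and put $\mu_a=s^{-2\ell(a)}$. Weight filtrations are symmetric about zero,
so that $\sum_a\ell(a)=0$. Together with $\det C_z=\pm1$, this gives
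\begin{equation}\label{eq:det}
  \mu_1\dotsm\mu_r=1\qquad\text{and}\qquad
  \det\bigl(\inner{e_a}{e_b}_z\bigr)
  =\bigl\lvert\det\bigl(Q(e_a,e_b)\bigr)\bigr\rvert\geq1.
\end{equation}
The norm estimates bound $\inner{e_a}{e_b}_z$ by a multiple of
$\sqrt{\mu_a\mu_b}$. We need the following improvement.

\begin{proposition}[\emph{cf.}~{\cite[\S4]{BKT}}]\label{prop:rows}
For every sufficiently large $R$, there is a constant $c$ such that
$\abs{\inner{e_a}{e_b}_z}\leq c\,\mu_a$ for all $z\in\Sigma$ and all $a,b$.
\end{proposition}

\newpar
The coordinates $(x,s)$ identify $\Sigma$ with $[0,1]^n\times(0,1]^n$; the inverse
is given by $y_j=R/\sigma_j^2$, where $\sigma_j=s_j\dotsm s_n$. We first let one
coordinate go to zero at a time.

\begin{lemma}\label{lem:one}
The function $\inner{e_a}{e_b}_z/\mu_a$ stays bounded when $s_j\to0$ and all the
other coordinates are kept fixed.
\end{lemma}

\begin{proof}
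Put $y=s_j^{-2}$ and $m=\ell_j(a)$. We have to show that
$\inner{e_a}{e_b}_z=O(y^m)$. The variables $z_{j+1},\dotsc,z_n$ are fixed, and
$y_h=\lambda_hy$ for $h\leq j$, with constants $\lambda_h>0$. The operator
$N=\sum_{h\leq j}\lambda_hN_h$ has weight filtration $W^j$.
Theorem~\ref{thm:nilpotent}, applied in the first $j$ variables, gives a filtration
$F'$ such that $(N,F')$ satisfies the hypotheses of Theorem~\ref{thm:sl2}, and such
that the distance $\delta$ from $\Phi(z)$ to $e^{iyN}F'$ decays exponentially in
$y$. By homogeneity of $D$, the two inner products of $e_a$ and $e_b$ differ by
$O(\delta\norm{e_a}_z\norm{e_b}_z)$. This is again exponentially small, by
Theorem~\ref{thm:weights}(d).

We may therefore compute at the point $e^{iyN}F'$, where the inner product equals
\[
  \bigl\langle y^{Y/2}g(y)^{-1}e_a,\;y^{Y/2}g(y)^{-1}e_b\bigr\rangle_\sharp
  =\bigl\langle y^{Y}g(y)^{-1}e_a,\;g(y)^{-1}e_b\bigr\rangle_\sharp .
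\]
The operator $g(y)^{-1}$ is bounded. Since $e_a\in W^j_m$, the component of
$g(y)^{-1}e_a$ with $Y$-eigenvalue $m+\nu$ is $O(y^{-\nu})$ for every $\nu\geq0$.
Hence $y^Yg(y)^{-1}e_a=O(y^m)$, as required.
\end{proof}

\newpar
To make these bounds uniform, we need regularity at the corners. Call a function on
$\Sigma$ \emph{smooth} if it extends to a $C^\infty$-function on the closed cube
$[0,1]^{2n}$. For example,
\begin{equation}\label{eq:flat}
  \sigma_j^{-\nu}\,t_j=e^{2\pi ix_j}\,\sigma_j^{-\nu}e^{-2\pi R/\sigma_j^2}
  \quad\text{is smooth for every $\nu\in\NN$.}
\end{equation}

\begin{lemma}\label{lem:smooth}
For large $R$, the matrix of $C_z$ in the frame $\hat e_a=s^{\ell(a)}e_a$ is smooth.
\end{lemma}

\begin{proof}
We first put $\Psi$ into the normal form of \cite[\S2]{CK89}. Using the standard
chart on the flag variety at $F$, write $\Psi(t)=A(t)F$ on a small polydisk, where
$A$ is holomorphic and $A-\id$ strictly lowers the degree in the grading $J$. We
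take $R$ so large that this polydisk has radius greater than $e^{-2\pi R}$.
Griffiths transversality says that
\[
  A^{-1}N_jA+2\pi i\,t_jA^{-1}\partial A/\partial t_j
\]
maps $F^p$ into $F^{p-1}$. Along $t_j=0$, the operator $A^{-1}N_jA-N_j$ therefore
lowers degrees by at most one. It also lowers them by at least two, and so it
vanishes. Thus $A(t)$ commutes with $N_1+\dotsb+N_j$, and hence preserves $W^j$,
when $t_1=\dotsb=t_j=0$.

Because the $N_j$ are homogeneous, every $W_\ell$ is a graded subspace for $J$. So
there is a second adapted basis $f_1,\dotsc,f_r$, in which $f_b$ has weight
$\ell(b)$ and belongs to some $J^{p(b)}$. The subspace $\Phi^p(z)$ is spanned by
those vectors
\[
  u_b=s^{\ell(b)}e^{\sum z_jN_j}A(t)f_b
\]
that have $p(b)\geq p$. Write $A(t)f_b=\sum_aA_{ab}(t)e_a$. In the frame
$\hat e_a$, the vectors $u_b$ are the columns of
\[
  U=e^{\sum z_j\hat N_j}\hat A,
\]
where $\hat N_j$ and $\hat A$ come from the matrices $(N_j)_{ab}$ and $A_{ab}$ by
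multiplying the $(a,b)$-entry by $s^{\ell(b)-\ell(a)}$.

We claim that $U$ is smooth, and invertible on the whole cube. The operator $N_j$
preserves every $W^h$. For $h\geq j$, it maps $W^h_m$ into $W^h_{m-2}$, being a
difference of two operators with weight filtration $W^h$ by
Theorem~\ref{thm:weights}(a). The entries of $\hat N_j$ are therefore polynomials
in $s$ divisible by $\sigma_j^2$, and $z_j\hat N_j$ is smooth. Next, consider an
entry $s^{\ell(b)-\ell(a)}A_{ab}(t)$ of $\hat A$. If no exponent is negative, it is
smooth. Otherwise, let $j$ be the first index with $\ell_j(b)<\ell_j(a)$. Then
$A_{ab}$ vanishes for $t_1=\dotsb=t_j=0$, and so it lies in the ideal
$(t_1,\dotsc,t_j)$. By \eqref{eq:flat}, each of these generators absorbs arbitrary
negative powers of $s_j,\dotsc,s_n$, and the entry is again smooth. Finally,
$\det U=\det(A_{ab}(t))$ has no zeros on the cube. This proves the claim.

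Fix $p$, and let $P_p$ be the projection to the first summand in the decomposition
\[
  \HC=\Phi^p(z)\oplus\overline{\Phi^{k-p+1}(z)},
\]
which is orthogonal for the hermitian Hodge metric. Form a square matrix $B$ from
two groups of columns: the columns of $U$ with $p(b)\geq p$, and the conjugates of
those with $p(b)\geq k-p+1$. The Gram matrix of the real frame $\hat e_a$ is bounded
by Theorem~\ref{thm:weights}(d), and has constant determinant by \eqref{eq:det}, so
it stays in a compact set of positive definite matrices. Passing to a limit, we see
that at every point of the cube, the two groups are orthogonal to each other for
some positive definite form. Each group is linearly independent by the claim. Hence
$B$ is invertible on the cube, and the matrix $B\diag(\id,0)B^{-1}$ of $P_p$ is
smooth. The same then holds for $C_z=\sum_pi^{2p-k}(P_p-P_{p+1})$.
\end{proof}

\newpar
Taylor's formula now combines the two lemmas.

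\begin{proof}[Proof of Proposition~\ref{prop:rows}]
Let $f=\inner{e_a}{e_b}_z/\mu_a=Q(C_ze_a,e_b)/\mu_a$. By Lemma~\ref{lem:smooth},
there is some $\nu\in\NN^n$ for which $\phi=s^\nu f$ is smooth. Choose $\nu$
minimal, and suppose that $\nu_j>0$. By Lemma~\ref{lem:one}, $\phi$ vanishes on a
dense subset of the face $s_j=0$, hence on the entire face. But then
\[
  \frac{\phi}{s_j}=\int_0^1\frac{\partial\phi}{\partial s_j}
    (x,s_1,\dotsc,\tau s_j,\dotsc,s_n)\,d\tau
\]
is smooth, contrary to the choice of $\nu$. So $f$ itself is smooth, and in
particular bounded.
\end{proof}

\section{Proof of the main theorem}

\newpar
The following lemma takes the place of reduction theory.

\begin{lemma}\label{lem:cramer}
In the situation of Proposition~\ref{prop:rows}, let $z\in\Sigma$, and let
$v=\sum_bv_be_b\in\HZ$ be a vector with $C_zv\in\HZ$. Then
$\abs{v_b}\leq r!\,c^r\norm{v}_z^2$ for every $b$.
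\end{lemma}

\begin{proof}
The coordinates of $v$ solve the linear system
\[
  \sum_{b=1}^r\frac{\inner{e_a}{e_b}_z}{\mu_a}\,v_b=\frac{\inner{e_a}{v}_z}{\mu_a},
  \qquad a=1,\dotsc,r.
\]
The coefficients are at most $c$ in absolute value, and the determinant is at least
$1$ by \eqref{eq:det}. By \eqref{eq:key}, the right-hand side is at most
$\norm{e_a}_z^2\norm{v}_z^2/\mu_a\leq c\norm{v}_z^2$ in absolute value. Now apply
Cramer's rule.
\end{proof}

\begin{note}
The argument works for any positive numbers $\mu_a$ with product $1$ such that
$\abs{\inner{e_a}{e_b}}\leq c\mu_a$. For an inner product that is reduced in the
basis $e_a$, one can take $\mu_a$ proportional to $\norm{e_a}^2$. A reader who is
willing to quote the reducedness of the Hodge metric from \cite{BKT} can therefore
skip the proof of Proposition~\ref{prop:rows}.
\end{note}

\newpar
We return to a variation on $(\dst)^d\times\Delta^{n-d}$ with unipotent monodromy.
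Fix a norm $\abs{\,\cdot\,}$ on $\HR$. Let $S\subseteq\HH^d\times\Delta^{n-d}$ be
the set where $0\leq x_j\leq1$ and $y_j\geq R$ for $j\leq d$, and where
$\abs{t_j}\leq e^{-2\pi R}$ for $j>d$.

\begin{proposition}\label{prop:height}
For large $R$, there is a constant $c'$ with the following property: if $\xi\in S$,
and if both $v$ and $C_\xi v$ belong to $\HZ$, then $\abs{v}\leq c'\norm{v}_\xi^2$.
\end{proposition}

\begin{proof}
Let $I$ be the set of indices with $t_j\neq0$ at $\xi$. For $j\in I$ with $j>d$, we
also write $t_j=e^{2\pi iz_j}$ with $0\leq x_j\leq1$. Order $I$ by decreasing
$y_j$. Then $\xi$ comes from a point of the sector $\Sigma$ for the restriction of
the variation to the stratum $(\dst)^I$, and Lemma~\ref{lem:cramer} applies. (If
$I$ is empty, the stratum is a point, and the lemma holds with $\mu_a=1$.) As there
are only finitely many ordered sets $I$, one choice of $R$ and $c'$ works for all of
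them.
\end{proof}

\newpar
It remains to cover $X$ by finitely many sets of this kind.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Over a small ball in $X$, the bundle $E$ has a flat trivialization in which the
Hodge norm is comparable to a constant norm. A self-dual class with $Q(v,v)=q$ has
$\norm{v}^2=q$, so only finitely many lattice vectors $v$ occur over the ball.
There, $Z_q$ is the finite disjoint union of the closed real-analytic subspaces
$\{x\mid C_xv=v\}\times\{v\}$. This proves every assertion except definability.

For definability, we may replace $X$ by a finite \'etale covering, because $Z_q$ is
the image of the corresponding set upstairs under an algebraic morphism. As in
\cite[\S1]{CDK}, we make the monodromy trivial modulo $3$, and choose a nonsingular
compactification $\bar X$ whose boundary is a divisor with normal crossings. The
local monodromy is quasi-unipotent \cite[Lemma~4.5]{Schmid}, hence now unipotent.
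The algebraic structure on $E$ is the one induced by its canonical extension
$\bar E$ to $\bar X$.

Around any point of $\bar X$, choose a coordinate polydisk $\Delta^n$ that meets $X$
in $(\dst)^d\times\Delta^{n-d}$. Take $R$ and $S$ as in
Proposition~\ref{prop:height}, and let $K$ be the closed polydisk of radius
$e^{-2\pi R}$. The flat trivialization on the universal covering gives a mapping
\[
  \rho\colon S\times\HC\to E
\]
with image $\pi^{-1}(K\cap X)$. By construction, $\bar E$ has a holomorphic
trivialization over $\Delta^n$ in which
$\rho(\xi,v)=\bigl(t,e^{-\sum z_jN_j}v\bigr)$. This formula is definable on
$S\times\HC$. The change to algebraic coordinates and frames is holomorphic near the
compact set $K$, and so $\rho$ is definable. Likewise,
$\Phi=e^{\sum z_jN_j}\Psi(t)$ is definable on $S$, by Theorem~\ref{thm:nilpotent}.
Since the Weil operator is a semialgebraic function of the Hodge filtration, the
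sets
\[
  S(v)=\{\xi\in S\mid C_\xi v=v\},\qquad v\in\HR,
\]
form a definable family. By Proposition~\ref{prop:height},
\begin{equation}\label{eq:union}
  Z_q\cap\pi^{-1}(K\cap X)
  =\bigcup_{\substack{v\in\HZ,\ Q(v,v)=q\\ \abs{v}\leq c'q}}
    \rho\bigl(S(v)\times\{v\}\bigr).
\end{equation}
This is a finite union of definable sets. Finitely many of the neighborhoods $K$
cover the compact space $\bar X$, and therefore $Z_q$ is definable.
\end{proof}

\section{Additional results}

\newpar
The same argument proves the two variants of the theorem in \cite{BGST}, with no
need for auxiliary Hodge structures.

\begin{corollary}
Let $q\geq1$. The conclusions of Theorem~\ref{thm:main} also hold for
\begin{enumerate}[label=\textup{(\alph*)}]
\item the set of integral $(x,v)\in E$ with $C_xv=-v$ and $Q_x(v,v)=-q$, in even
  weight;
\item the set of integral $(x,v,w)\in E\times_XE$ with $v=C_xw$ and $Q_x(v,w)=q$,
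  in any weight.
\end{enumerate}
\end{corollary}

\begin{proof}
Each vector involved has squared Hodge norm $q$, and its image under $C_x$ is
integral because $C_x^2=\pm\id$. Proposition~\ref{prop:height} leaves finitely many
possibilities over $S$. The rest of the proof is unchanged, apart from the equation
that defines $S(v)$.
\end{proof}

\newpar
Since the bound in Proposition~\ref{prop:height} is linear in $q=\norm{v}^2$, we
also get a quantitative statement.

\begin{corollary}\label{cor:count}
If $\shH$ has even weight and rank $r$, then $Z_q$ has $O(q^r)$ connected
components, with a constant that depends only on $X$ and $\shH$.
\end{corollary}

\begin{proof}
The finite covering of $\bar X$ and the constants $c'$ do not depend on $q$. Each
union \eqref{eq:union} has $O(q^r)$ terms. By \S\ref{par:omin}, the number of
connected components of $S(v)$ is bounded independently of $v$. Thus $Z_q$ is a
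union of $O(q^r)$ continuous images of connected sets.
\end{proof}

\end{document}
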